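# Near-Optimal Group-Buying Allocations with Time Windows

Claude

*Autonomous unpublished manuscript*

**Abstract.** A group-buying website divides its traffic among deals that pay only after reaching a tipping point. Kong, Li, Qin and Liu gave an FPTAS for deals that all start and end together, and left individual arrival times and deadlines open. That problem contains weighted preemptive throughput maximization on uniformly related machines, for which we know of no earlier constant-factor approximation. We allow arbitrary nondecreasing revenue functions, any number of slots, and slot qualities that change over time. For $n$ deals and traffic volume $T$ we prove three results.
(1) A deterministic polynomial-time algorithm earns at least $1/24$ of the optimal revenue.
(2) A deterministic algorithm earns a $(1-\epsilon)$ fraction in time $2^{\mathrm{poly}(\log(nT)/\epsilon)}$. It also gives a truthful mechanism.
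(3) Under the Exponential Time Hypothesis (ETH) there is no PTAS, even when $T$ is quasi-polynomial in $n$.
Thus, under ETH, a constant ratio is the right answer in polynomial time, and for quasi-polynomial traffic there is a quasi-polynomial approximation scheme but no polynomial one.

## 1 Introduction

A group-buying website shows each visitor several discounted deals, one per slot. A deal earns nothing until its sales reach a tipping point, and it closes at a purchase limit. Kong, Li, Qin and Liu [14] formulated the division of traffic among deals as the Group-buying Allocation Problem (GAP). They assume that all deals are on sale during the same period, and they defer individual arrival times and deadlines to future work. This paper treats that case, which is harder for two reasons.

1. Every period has its own majorization constraints, and a deal may collect impressions anywhere in its window. The algorithms of [14] rest on one sorted order of the allocation, and no such order exists here.
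2. In scheduling terms, slots are machines and deals are jobs. Throughput algorithms for identical machines pin each job to one machine and lose a constant factor [12, 16]. This fails when speeds differ. Take $n$ machines of speeds $2,1,\dots,1$ and $n$ jobs of size $n+1$ with window $[0,n]$. With migration all jobs finish. Without it only one does.

### 1.1 Group-buying Allocation with Time Windows

Time is divided into periods. Period $\tau$ has an integer *target vector* $N^\tau_1\ge\dots\ge N^\tau_K\ge 0$, where $N^\tau_k$ counts the effective impressions of slot $k$. As in [14], a vector of impressions can be delivered in period $\tau$ if it is *majorized* by $N^\tau$. This means that for every $i$, its $i$ largest entries sum to at most $N^\tau_1+\dots+N^\tau_i$, where $N^\tau_k=0$ for $k>K$.

**Definition (GAP-TW).** There are $n$ deals. Deal $j$ has a *window* of consecutive periods and a nondecreasing revenue function $v_j$ with $v_j(0)=0$, which we can evaluate. We choose integers $x_j^\tau\ge0$, equal to zero outside the window of $j$, such that each vector $x^\tau$ is majorized by $N^\tau$. The goal is to maximize $\sum_j v_j(\sum_\tau x_j^\tau)$. We write $\mathrm{OPT}$ for the optimum.

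GAP is the case of one period with $v_j(x)=p_j\min(x,u_j)$ for $x\ge l_j$ and $v_j(x)=0$ otherwise, since surplus impressions can be withheld.

Weighted throughput on related machines, the maximization form of $Q\,|\,r_j,\mathrm{pmtn}\,|\sum w_jU_j$, is another special case. Let the speeds $s_1\ge\dots\ge s_K$ and all job data be integers, and cut time at the release dates and deadlines. An interval of length $\Delta$ becomes a period with target vector $\Delta\cdot(s_1,\dots,s_K)$, because majorization is exactly the condition for a preemptive schedule to exist [7]. A job earns its weight once it receives its processing requirement. By Lemma 1 below, restricting to integer amounts loses nothing.

### 1.2 Problem Formulation

A *round of capacity $m$* gives one impression each to at most $m$ distinct deals. We replace period $\tau$ by $N^\tau_k-N^\tau_{k+1}$ rounds of capacity $k$, for $k=1,\dots,K$. The rounds of one period with the same capacity form a *block*.

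**Lemma 1.**
(a) A vector is majorized by $N^\tau$ if and only if the rounds of period $\tau$ can deliver it, allowing fractional rates in $[0,1]$ per deal and round.
(b) Suppose each of several requests asks for an integer number of distinct rounds from a prescribed set. If all requests can be met within the capacities using rates in $[0,1]$, then they can be met integrally.

*Proof.* Both statements concern a bipartite flow network with integer capacities. Any $i$ deals can draw at most $\sum_k(N^\tau_k-N^\tau_{k+1})\min(i,k)=N^\tau_1+\dots+N^\tau_i$ impressions. By the max-flow min-cut theorem these are the only constraints, which gives (a). Part (b) is the integrality of flows. ∎

From now on an instance consists of rounds $1,\dots,T$ with capacities $m_t\ge1$ and windows $I_j=[r_j,d_j]$ of rounds. An allocation is a family of sets $R_j\subseteq I_j$ that uses each round $t$ at most $m_t$ times. Its revenue is $\sum_j v_j(|R_j|)$.

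The *traffic volume* $T=\sum_\tau N_1^\tau$ is at most the number of visitors. For related machines it is $s_1$ times the length of the horizon. The number of blocks is polynomial in the input length, but $T$ can be exponential.

**Our results:**

1. (Section 3) GAP-TW has a deterministic polynomial-time $1/24$-approximation. Nothing is assumed about the slack of the deals, the number of slots or the size of the numbers.
2. (Section 4) GAP-TW has a deterministic $(1-\epsilon)$-approximation running in time $2^{\mathrm{poly}(\log(nT)/\epsilon)}$. This is our main result. It gives a quasi-polynomial time approximation scheme (QPTAS) for weighted throughput on any number of related machines with quasi-polynomially bounded speeds and dates. It can be made truthful when merchants hold their value functions privately.
3. (Section 5) Under ETH there is a constant $\epsilon>0$ such that no polynomial-time algorithm achieves ratio $1-\epsilon$, even for quasi-polynomial $T$. The same construction rules out a PTAS for $P\,|\,r_j,\mathrm{pmtn}\,|\sum w_jU_j$. The hard instances change the number of slots over time, so this bound does not apply to throughput with fixed speeds.

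## 2 Related Work

### 2.1 Studies about Group-buying

The closest work is [14], which gives a pseudo-polynomial algorithm and an FPTAS for one period. Grabchak et al. [8] study adaptive policies for advertisements that pay only after a threshold is reached. Balakrishnan and Bhatt [2] study bidding for impressions on behalf of a deal that must tip before it expires.

### 2.2 Relation to Scheduling and Packing Problems

On one machine, weighted preemptive throughput has a pseudo-polynomial algorithm [15] and an FPTAS [20]. On identical machines, Kalyanasundaram and Pruhs [12] obtained a constant ratio by eliminating migration. Megow and Zondervan [16] recently found the exact cost of doing so and derived a $(2.542+\delta)$-approximation.

On related machines, Im and Moseley [10] eliminate migration using both extra speed and extra machines. Karakostas and Kolliopoulos [13] give an $O(\sqrt n)$-approximation for unrelated machines, assuming that every eligible machine can complete a job alone. The example in Section 1 violates this assumption. Im, Li, Moseley and Torng [9] give a quasi-polynomial scheme for non-preemptive throughput with extra speed. Our algorithms use no extra resources.

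We borrow several techniques.

- The ordered allocations of Section 3 are a variant of the canonical schedules of [12]. Lemmas 2 and 3 adapt arguments from [12, 16] to varying capacities and to arbitrary subsets of rounds.
- Our LP bounds the rate of a fractionally accepted job, as does the LP of [13]. Sampling followed by deletion along a low-degree order is used by Ene, Har-Peled and Raichel [5].
- Section 4 uses linear grouping [6], and a recursion on midpoints in the style of the QPTAS for unsplittable flow of Bansal et al. [3].
- Section 5 uses a book embedding of a graph subdivision, as studied by Dujmović and Wood [4]. It also uses Poljak's observation [19] on independent sets in subdivided graphs.

The main new ideas are the different treatment of low-capacity and high-capacity rounds in Section 4, and the use of capacity scales as the pages of a book in Section 5.

## 3 Warmup: A Constant-Factor Approximation

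In this section a *job* is a window together with an integer demand, and an allocation must meet every demand exactly. Number the jobs by nondecreasing $d_j$. An allocation is *ordered* if it has the following property.

> **(O)** If $i<j$, $s<t$, $s\in I_i$, $s\in R_j\setminus R_i$ and $t\in R_i$, then $t\in R_j$.

**Lemma 2.** If the jobs have an allocation, then an ordered one can be computed in polynomial time, as polynomially many runs of identically used rounds.

*Proof.* Number the blocks in time order. By min-cost flow, find feasible integer amounts $z_{jb}$ for job $j$ in block $b$ that maximize $\sum_{j,b} j\,b\,z_{jb}$.

Suppose an allocation with these amounts violates (O) with $s$ in block $b$ and $t$ in block $b'>b$. Then we can move one unit of $i$ from $b'$ to $b$ and one unit of $j$ from $b$ to $b'$. The second move stays in $I_j$ because $t\le d_i\le d_j$. The objective grows by $(j-i)(b'-b)>0$, a contradiction.

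It remains to fill each block, say of capacity $m$. When $\rho$ rounds remain, call a job *urgent* if it still needs $\rho$ rounds of this block. In each round, serve the urgent jobs, and give the remaining places to the unfinished jobs of smallest index. This preserves the invariant that each job needs at most $\rho$ rounds and all jobs together need at most $m\rho$. Indeed, either $m$ jobs are served, or fewer than $m$ are unfinished and all of them are served.

If $j$ is served while an unfinished $i<j$ is not, then $j$ is urgent and is served until the block ends. So (O) also holds within a block. The served set changes only when a job finishes or becomes urgent. ∎

**Lemma 3.** Fix an ordered allocation and a set $U$ of rounds, each used by at most $L$ jobs. Say that two jobs *meet* if they share a round of $U$. In polynomial time we can list the jobs so that each meets at most $3L$ earlier jobs.

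*Proof.* Ignore all rounds outside $U$. Job $i$ *waits* at $t$ if $t\in I_i\setminus R_i$ and $R_i$ contains a later round. Let $h(t)$ be the smallest index of a job waiting at $t$, or $\infty$ if there is none. Call a round *higher* than another if its $h$-value is larger, breaking ties in favor of the earlier round. Let $t^-$ and $t^+$ be the nearest higher rounds to the left and right of $t$, when they exist.

*Claim: if $j$ uses $t$ and also a higher round $u$, then $j$ uses $t^-$ or $t^+$.*

First suppose $j<h(t)$. Let $t'$ be $t^+$ if $u>t$, and $t^-$ otherwise. If $j$ did not use $t'$, it would wait at $t'$. Then $h(t')\le j<h(t)$, which is impossible.

Otherwise $j>h(t)$, since $j$ does not wait at $t$. Start with $s=t$. The job $i=h(s)<j$ waits at $s$, so by (O), $j$ uses the next round $s'$ of $R_i$. Job $i$ waits at all rounds between $s$ and $s'$, so their $h$-values are at most $h(t)$. If $h(s')>h(t)$, then $s'=t^+$ and we are done. If not, repeat with $s=s'$. This proves the claim.

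By the claim, from any round of $R_j$ we can climb within $R_j$, by steps $t\to t^\pm$, to its highest round $\mathrm{top}(j)$. List the jobs from the highest top to the lowest, and put jobs that use no round of $U$ last.

Let $Z(t)$ be the set of rounds strictly between $t^-$ and $t^+$, where a missing neighbor imposes no bound. Then $t$ is the highest round of $Z(t)$, and $Z(t)\subseteq Z(t^\pm)$. Hence $R_j\subseteq Z(u)$ for $u=\mathrm{top}(j)$.

Suppose an earlier job $i$ meets $j$, and climb within $R_i$ from the shared round. The climb cannot end in $Z(u)\setminus\{u\}$, because $\mathrm{top}(i)$ is at least as high as $u$. A step from that set stays in $Z(u)\cup\{u^-,u^+\}$. So $i$ uses one of $u^-,u,u^+$, and there are at most $3L$ such jobs.

Since such a list exists, we can find one by repeatedly removing a job that meets the fewest remaining jobs and placing it last among them. ∎

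**The linear program:** Let $V=\max_j v_j(|I_j|)$, so $V\le\mathrm{OPT}$. For each deal $j$ and each positive multiple $w\le v_j(|I_j|)$ of $V/(100n)$, create an *offer* $o$. Its value is $w_o=w$, and its quantity $q_o$ is the least $q$ with $v_j(q)\ge w$, found by binary search. There are at most $100n^2$ offers.

Let block $b$ have $a_b$ rounds of capacity $m_b$. We use a variable $y_o\ge 0$ for each offer, and a variable $z_{ob}\ge0$ for each block $b$ in its window. We maximize $\sum_o w_oy_o$ subject to
$$\sum_{o\text{ of deal }j}y_o\le1,\qquad \sum_b z_{ob}=q_oy_o,\qquad z_{ob}\le a_by_o,\qquad \sum_o z_{ob}\le a_bm_b .$$
Rounding the revenues of an optimal allocation down to offers shows that the LP value is at least $0.99\,\mathrm{OPT}$.

Let $D=10^4n^2$, and create $\lfloor Dy_o\rfloor$ *copies* of each offer $o$. Each copy $c$ is a job with demand $q_o$ and value $w_c=w_o$. Each deal has at most $D$ copies, and $\frac1D\sum_cw_c\ge0.98\,\mathrm{OPT}$.

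Giving each copy of $o$ the amount $z_{ob}/y_o$ in block $b$ respects the enlarged capacities $Dm_t$. By Lemmas 1 and 2 we obtain an ordered allocation $(R_c)$ of all copies for these capacities.

**The rounding:** For each $k$, apply Lemma 3 to the rounds of original capacity exactly $k$. Let $W_{c,k}$ be the set of copies that precede $c$ in this list and meet it. Then $|W_{c,k}|\le3kD$.

Independently, each deal picks at most one of its copies, each with probability $1/(15D)$. A picked copy $c$ is *kept* if, for every $k$, fewer than $k$ copies in $W_{c,k}$ are picked. The deal of a kept copy $c$ receives $R_c$.

**Theorem 1.** GAP-TW has a deterministic polynomial-time algorithm that earns at least $\mathrm{OPT}/24$.

*Proof.* Suppose $k+1$ kept copies used a round of capacity $k$. The last of them in the list for $k$ would have $k$ picked copies in its set $W_{c,k}$. So the allocation is feasible.

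Condition on $c$ being picked. Any $k$ other copies are all picked with probability at most $(15D)^{-k}$. So $W_{c,k}$ contains at least $k$ picked copies with probability at most
$$\frac{(3kD)^k}{k!}(15D)^{-k}=\frac{(k/5)^k}{k!}.$$
These terms sum to less than $0.36$: the first three sum to $0.316$, the third is $0.036$, and consecutive terms have ratio below $0.55$.

The revenue is at least
$$F=\sum_{c\text{ picked}}w_c\Big(1-\#\{k: W_{c,k}\text{ contains at least }k\text{ picked copies}\}\Big),$$
and $\mathbb E[F]\ge\frac{0.64}{15}\cdot0.98\,\mathrm{OPT}\ge\mathrm{OPT}/24$.

The conditional expectations of $F$ are combinations of tail probabilities of sums of independent Bernoulli variables, so they can be computed in polynomial time. Fixing the picks one deal at a time makes the algorithm deterministic. ∎

## 4 A Quasi-Polynomial Time Approximation Scheme

Fix $0<\epsilon\le1/2$ and let $\lambda=\lceil\log_2(2nT/\epsilon)\rceil$. We may assume $n\ge 2$ and $m_t\le n$.

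Build a binary tree of intervals with root $[1,T]$. A node $[a,b]$ has *midpoint* $\mu=\lfloor(a+b)/2\rfloor$. If $a<b$, its children are $[a,\mu]$ and $[\mu+1,b]$. Each round lies in at most $\lambda$ nodes. The *home* of a deal is the smallest node containing its window. The window therefore contains the midpoint of its home.

The algorithm first reserves rounds anonymously, and then matches deals to the reservations.

**Definition (templates, tickets and plans).**

- A *template* at node $J$ is a pair $(S,q)$. Here $S$ consists of the rounds in some subinterval of $J$ whose capacities lie in some interval, and $q\in\{0,\dots,|S|\}$. The template asks for $q$ distinct rounds of $S$.
- A *ticket* consists of at most three templates whose sets $S$ are pairwise disjoint.
- A *plan* assigns to each node a multiset of at most $n$ tickets. It is *feasible* if all its templates, counted with multiplicity, can be served together within the capacities.

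However the rounds of a ticket $\sigma$ are chosen, at least
$$g_j(\sigma)=\sum_{(S,q)\in\sigma}\max\{0,\;q-|S\setminus I_j|\}$$
of them lie in $I_j$, and they are distinct.

At each node, take a maximum-weight matching between its tickets and the deals whose home it is, with weights $v_j(g_j(\sigma))$. The *value* of the plan is the total weight of these matchings. A feasible plan yields an allocation whose revenue is at least its value.

### 4.1 The Structure of a Near-Optimal Solution

We show that few distinct tickets per node suffice. In a round of large capacity we can create spare room, so a template may ask for more than its deal used. In a round of small capacity there is no room. But a batch of deals that outnumbers the capacity can share its impressions evenly without giving any deal more than one per round.

**Lemma 4.** For some $Q=O((\lambda/\epsilon)^{13})$, there is a feasible plan of value at least $(1-17\epsilon)\mathrm{OPT}$ with at most $Q$ distinct tickets at each node.

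*Proof.* **Step 1: making room.** Take an optimal allocation, and drop the deals that earn less than $\epsilon\,\mathrm{OPT}/n$. Then drop each remaining deal independently with probability $2\epsilon$.

If $m_t\ge\lambda/\epsilon^2$, Hoeffding's inequality shows that round $t$ keeps more than $(1-\epsilon)m_t$ deals with probability at most $\exp(-2\epsilon^2m_t)\le1/(4T)$. By Markov's inequality, the random step loses more than $4\epsilon\,\mathrm{OPT}$ with probability at most $1/2$. So there is an allocation $(R_j)$ of revenue at least $(1-5\epsilon)\mathrm{OPT}$ such that
$$\text{every round with } m_t\ge\lambda/\epsilon^2\text{ is used at most }(1-\epsilon)m_t\text{ times.}\tag{1}$$
All references to usage below concern this fixed allocation.

**Step 2: cohorts.** Divide the surviving deals into at most $\lambda$ classes, so that revenues within a class differ by a factor of at most 2. A *cohort* is the set of surviving deals with a given class and a given home. Each round lies in the homes of at most $\lambda^2$ cohorts.

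Consider a cohort with $P$ members, home $J$ and midpoint $\mu$. Put
$$B=\lfloor\epsilon^2P/\lambda\rfloor,\qquad\theta=B/3 .$$
If $\theta<3\lambda^2/\epsilon^2$, then $P=O(\lambda^3/\epsilon^4)$. In this case each member $j$ gets its own ticket $\{(I_j,|R_j|)\}$, served by $R_j$.

Otherwise the cohort is *large*. Call a round of $J$ *narrow* for this cohort if $m_t\le\theta$, and *wide* otherwise. We give each member up to three templates: one for the narrow rounds up to $\mu$, one for the narrow rounds after $\mu$, and one for the wide rounds. We serve them fractionally, which suffices by Lemma 1(b).

**Step 3: narrow rounds.** Let $x_j$ be the number of narrow rounds $t\le\mu$ in $R_j$. Members with $x_j=0$ need no template here. Divide the others into at most $\lambda/\epsilon$ *bands*, so that within a band the values $x_j$ differ by a factor of at most $1+\epsilon$.

Sort each band by $r_j$, latest first, and cut it into consecutive batches of $B$ members. The last batch may be smaller. Drop the first batch, and keep at most $B'=\lfloor B/(1+\epsilon)\rfloor$ members of every other batch. Note that $B'\ge\theta$ and $B-B'\le2\epsilon B$. Over all bands, at most $(\lambda/\epsilon)B+2\epsilon P\le3\epsilon P$ members are dropped.

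Each batch takes over the impressions of its predecessor, as follows. Let $a$ be the smallest $r_j$ in the preceding batch, and let $S$ be the set of narrow rounds in $[a,\mu]$. Let $q$ be the largest $x_j$ in the band. Every kept member $j$ of the current batch gets the template $(S,q)$. Since $r_j\le a$ and $\mu\in I_j$, we have $S\subseteq I_j$. So the template guarantees $j$ at least $q\ge x_j$ rounds.

To serve these templates, let $f_t$ be the number of members of the preceding batch that use $t\in S$. Give each template the rate $f_t/B'$ in round $t$. This rate is at most 1, because $f_t\le m_t\le\theta\le B'$. The preceding batch is full, so
$$\sum_{t\in S}\frac{f_t}{B'}\ge\frac{Bq}{(1+\epsilon)B'}\ge q .$$
The templates of the current batch put load at most $f_t$ on round $t$. Hence the load of the cohort does not increase in any narrow round. The number of distinct templates is at most $P/B=O(\lambda/\epsilon^2)$.

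Treat the narrow rounds after $\mu$ symmetrically, sorting by $d_j$, earliest first. This drops at most $3\epsilon P$ more members. A member dropped on either side gets no ticket.

**Step 4: wide rounds.** Put
$$E=\epsilon\theta/\lambda^2,\qquad G=\lfloor E/3\rfloor,\qquad\eta=E/(3P).$$
Then $E\ge6$, $G\ge E/6$ and $P/E=O(\lambda^3/\epsilon^3)$.

Sort the whole cohort by $r_j$ and cut it into batches of $G$ members. Let $r'_j\le r_j$ be the smallest release round in the batch of $j$. The half-open ranges spanned by different batches are disjoint, so each round lies in $[r'_j,r_j)$ for at most $G$ members $j$. In the same way, round the deadlines up to values $d'_j$, so that each round lies in $(d_j,d'_j]$ for at most $G$ members.

Let $\ell_j$ be the number of wide rounds in $I_j\setminus R_j$. Group the positive values $\ell_j$ by powers of $1+\eta$, and let $\ell'_j$ be the smallest value in the group of $\ell_j$. If $\ell_j=0$, put $\ell'_j=0$. Then $0\le\ell_j-\ell_j'\le\eta\ell_j$.

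Member $j$ gets the template $(S_j,\,|S_j|-\ell'_j)$, where $S_j$ is the set of wide rounds in $[r'_j,d'_j]$. It guarantees $|S_j\cap I_j|-\ell'_j$ rounds, which is at least the number of wide rounds in $R_j$.

Serve this template at rate 1 on the wide rounds of $R_j$ and on $S_j\setminus I_j$. On the other $\ell_j$ rounds of $S_j$, use the rate $(\ell_j-\ell'_j)/\ell_j\le\eta$. The rates sum to $|S_j|-\ell'_j$, as required. In each wide round, the load of the cohort grows by at most $2G+\eta P\le E$.

There are $O(\lambda^3/\epsilon^3)$ values each of $r'_j$ and $d'_j$, and $O(\lambda/\eta)=O(\lambda^4/\epsilon^3)$ values of $\ell'_j$. So there are $O(\lambda^{10}/\epsilon^9)$ distinct templates.

**Step 5: accounting.** The load of round $t$ grows only because of large cohorts for which $t$ is wide. For each of them $m_t>\theta\ge\lambda/\epsilon^2$, so (1) applies, and its contribution is at most $E\le\epsilon m_t/\lambda^2$. There are at most $\lambda^2$ such cohorts. Hence the plan is feasible.

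Every remaining deal $j$ has a ticket $\sigma$ with $g_j(\sigma)\ge|R_j|$. A large cohort loses at most a $6\epsilon$ fraction of its members, and therefore at most a $12\epsilon$ fraction of its revenue. So the value is at least $(1-17\epsilon)\mathrm{OPT}$.

Finally, each cohort uses $O((\lambda/\epsilon^2)^2\cdot\lambda^{10}/\epsilon^9)$ distinct tickets, and each node is the home of at most $\lambda$ cohorts. ∎

### 4.2 The Dynamic Program

**Lemma 5.** Among the feasible plans with at most $Q$ distinct tickets per node, one of maximum value can be found in time $(nT)^{O(Q\lambda^2)}$.

*Proof.* A *request* $(S,c,Z)$ asks for $Z$ impressions from the rounds of $S$, at most $c$ per round. Serving $c$ copies of a template $(S,q)$ is equivalent to serving the request $(S,c,cq)$. One direction is immediate. For the other, divide each round's impressions evenly among the $c$ copies and apply Lemma 1(b).

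For a node $J$ and a list $\mathcal R$ of requests, let $\Phi(J,\mathcal R)$ be the best value of a plan on the subtree of $J$ that can be served together with $\mathcal R$, using only the rounds of $J$. Put $\Phi(J,\mathcal R)=-\infty$ if there is none. We want $\Phi([1,T],\emptyset)$.

To compute $\Phi(J,\mathcal R)$, try every multiset of tickets at $J$ with at most $Q$ distinct tickets. Compute its matching value, and add its at most $3Q$ requests to $\mathcal R$. Then distinguish two cases.

- If $J$ has children $J_1,J_2$, try every way to write the amount of each request as a sum $Z=Z_1+Z_2$ of nonnegative integers. This gives lists $\mathcal R_1$ and $\mathcal R_2$. Add $\Phi(J_1,\mathcal R_1)+\Phi(J_2,\mathcal R_2)$ to the matching value.
- If $J=\{t\}$, accept the matching value if the amounts sum to at most $m_t$, and each request has $Z\le c$ when $t\in S$ and $Z=0$ otherwise.

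Take the maximum over all choices. This is correct because the two subtrees have disjoint rounds and are home to disjoint sets of deals.

There are $(nT)^{O(1)}$ possible tickets, and each list holds at most $3Q\lambda$ requests, with amounts at most $nT$. So each call makes $(nT)^{O(Q\lambda)}$ recursive calls, and the depth is at most $\lambda$. ∎

Applying Lemmas 4 and 5 with $\epsilon/17$ in place of $\epsilon$ gives our main result.

**Theorem 2.** For every $\epsilon>0$, a deterministic algorithm finds an allocation for GAP-TW with revenue at least $(1-\epsilon)\mathrm{OPT}$ in time $2^{\mathrm{poly}(\log(nT)/\epsilon)}$ times a polynomial in the input length.

**Corollary 1.** Suppose the windows are public and $v_j$ is the private value function of merchant $j$. Then a deterministic truthful mechanism obtains a $(1-\epsilon)$ fraction of the optimal welfare within the same time bound.

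*Proof.* Give a deal matched to ticket $\sigma$ exactly $g_j(\sigma)$ impressions, and give unmatched deals none. The set of outcomes arising from the plans of Lemma 5 and all possible matchings does not depend on the functions $v_j$. The algorithm maximizes welfare exactly over this set. VCG payments make every such maximal-in-range algorithm truthful [17], and they require only $n$ further runs. ∎

## 5 Hardness of Approximation

ETH [11] states that 3-SAT has no algorithm whose running time is subexponential in the number of variables. We use the following consequence of the PCP theorem [1, 18]. There are constants $\Delta$ and $\gamma>0$ for which it is NP-hard to distinguish $\alpha(G)\ge k$ from $\alpha(G)\le k-\gamma\nu$. Here $G$ is a graph with $\nu$ vertices and degrees between 1 and $\Delta$, $k\le\nu$ is part of the input, and $\alpha(G)$ is the independence number.

Let $G$ have $e$ edges, and fix an integer $c\ge1$. We route the edges along the time axis as arcs. The arcs are divided into few *pages*, within which they do not cross. Different pages use very different capacities, so they hardly interfere.

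**The layout:** Number the vertex–edge incidences $0,\dots,2e-1$, so that edge $f$ has the numbers $2f$ and $2f+1$. Write these numbers with $c$ digits in base $\beta=\lceil(2e)^{1/c}\rceil$.

Create layers $0,\dots,c$, each with one *site* per incidence. In layer 0, the incidences of each vertex are consecutive. Layer $i$ is obtained from layer $i-1$ by a stable sort on the $i$-th least significant digit. Thus layer $c$ is sorted by number, and there we merge the two adjacent sites of each edge. Place the layers from left to right, reversing the odd ones.

For each incidence and each $i\ge1$, an *arc* joins its sites in layers $i-1$ and $i$. There are $A=2ce$ arcs, and each edge of $G$ becomes a path of $2c$ arcs.

Put two arcs in the same page if they have the same $i$, and their incidences have the same $i$-th digit and the same parity. The sort is stable and exactly one of the two layers is reversed. So the arcs of a page are pairwise nested and share no site.

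There are at most $L=2c\beta$ pages. Give them distinct numbers in $\{1,\dots,L\}$, using the number $L$. *Rank* the arcs $1,\dots,A$ by increasing page number, and within a page from innermost to outermost.

**The instance:** Let $\eta=1/(9ce)$, $Y=4A$ and $Z=Y/\eta$. Each period consists of rounds of a single capacity.

- Each site has a *switch*, a period of $Z^L$ rounds of capacity 1.
- Each arc of page $p$ and rank $\rho$ has a *gate* at each of its two sites. A gate is a period of $Z^{L+\rho}$ rounds of capacity $(1+\eta)Z^p$, which is an integer. It inherits the page and rank of its arc.

The one or two gates of a site lie directly beside its switch. There are at most $Y$ periods in total.

Every deal is all-or-nothing: it earns its revenue exactly when it receives its demand. There are three kinds of deals.

- Each vertex has one deal of revenue 1. Its window consists of the vertex's sites in layer 0, and it demands every round of that window.
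- Each arc of page $p$ and rank $\rho$ has an *arc group* of $Z^p$ deals, each of revenue $Z^{-p}$. Their window runs from one gate of the arc to the other, inclusive. Their demand is the total length of the gates of rank at least $\rho$ in this window.
- Each gate of page $p$ and rank $\rho$ has a *guard group* of $Z^p$ deals, each of revenue $Z^{-p}$. Their window is the gate together with the adjacent switch. Their demand is $Z^{L+\rho}+Z^{L-p}$.

Each group has total revenue 1. Along the path of an edge $uv$, every arc contributes a guard group, an arc group and another guard group. This gives a sequence $\Gamma_1,\dots,\Gamma_{6c}$ in which consecutive groups compete for a gate or a switch. The group $\Gamma_1$ shares a switch with the deal of $u$, and $\Gamma_{6c}$ shares one with the deal of $v$.

**Lemma 6.** $\alpha(G)+3ce\le\mathrm{OPT}\le\alpha(G)+3ce+1$.

*Proof.* For the lower bound, accept the vertex deals of a maximum independent set. For each edge $uv$, accept the even-numbered groups if $u$ is accepted, and the odd-numbered groups otherwise. Serve the deals as follows.

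- A vertex deal takes its whole window.
- An arc deal takes exactly the gates counted in its demand.
- A guard deal takes its whole gate and $Z^{L-p}$ rounds of its switch.

Each switch is claimed by at most one guard group or vertex deal, and that claim fits exactly.

Now consider a gate of page $p$. It is used by at most one of its own arc group and its own guard group, and by at most one vertex deal. Any other arc group that uses it has lower rank. Arcs of lower rank in the same page are nested inside and do not reach the gate, so that group belongs to a lower page. The load is therefore at most $Z^p+1+AZ^{p-1}\le(1+\eta)Z^p$. The total revenue is $\alpha(G)+3ce$.

For the upper bound, take any allocation. Let $X$ be the set of vertices whose deals succeed, and let $\phi(\Gamma)$ be the fraction of deals in group $\Gamma$ that succeed.

A successful guard deal of page $p$ needs at least $Z^{L-p}$ rounds of its switch. So two guard groups at one switch have fractions summing to at most 1. A guard group at a switch of a vertex in $X$ has fraction 0.

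Next consider a gate of page $p$ and rank $\rho$. A successful deal of its arc group misses at most as many rounds as there are in all switches and all gates of lower rank. This is at most $YZ^{L+\rho-1}=\eta Z^{L+\rho}$. A successful deal of its guard group misses at most $Z^L\le\eta Z^{L+\rho}$ rounds. So each of these deals uses at least a $1-\eta$ fraction of the gate. The fractions of the two groups therefore sum to at most $(1+\eta)/(1-\eta)\le1+3\eta$.

Thus $\phi(\Gamma_i)+\phi(\Gamma_{i+1})\le1+3\eta$ along every edge. Pairing consecutive groups shows that an edge earns at most $3c(1+3\eta)$. If both of its ends lie in $X$, then $\phi(\Gamma_1)=\phi(\Gamma_{6c})=0$. Pairing the remaining groups then gives the bound $(3c-1)(1+3\eta)$.

Let $e(X)$ be the number of edges inside $X$. The total revenue is at most $|X|-e(X)+3ce+9ce\eta$. This is at most $\alpha(G)+3ce+1$, because deleting one end of each edge inside $X$ leaves an independent set. ∎

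**Theorem 3.** Assume ETH. For every $b\ge1$ there are $\epsilon>0$ and $d$ such that no algorithm running in time $2^{O((\log S)^b)}$ on inputs of length $S$ achieves ratio $1-\epsilon$ for GAP-TW. This holds even if all deals are all-or-nothing and $T\le2^{(\log n)^d}$. In particular, there is no PTAS.

*Proof.* We have $k+3ce\le\frac52c\Delta\nu$. By Lemma 6, for large $\nu$, an approximation with $\epsilon=\gamma/(6c\Delta)$ distinguishes $\alpha(G)\ge k$ from $\alpha(G)\le k-\gamma\nu$.

The instance has at most $\nu+3AZ^L$ deals and $O(Z^L)$ slots, and its numbers have $\mathrm{poly}(\nu)$ bits. For fixed $c$, its length and its construction time are therefore $2^{O(\nu^{1/c}\log\nu)}$.

The reduction from 3-SAT makes $\nu$ at most a fixed polynomial in the number of variables. Choose $c$ large enough in terms of $b$ and this polynomial. Then time $2^{O((\nu^{1/c}\log\nu)^b)}$ is subexponential in the number of variables, contradicting ETH.

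Finally, $n\ge Z^L$ gives $\log n\ge(2e)^{1/c}$, while $\log T=O(e\log e)$. So $d=c+1$ works for large instances. ∎

**Corollary 2.** Under ETH, minimizing the weight of late jobs in $P\,|\,r_j,\mathrm{pmtn}\,|\sum w_jU_j$ has no PTAS.

*Proof.* Read rounds as unit time steps, deals as jobs and revenues as weights. Use $m=\max_tm_t$ identical machines. For each period of capacity $m_t$, add $m-m_t$ jobs that must run throughout that period. Give each a weight more than twice the total revenue $\nu+6ce$, so that a 2-approximation completes all of them.

By Lemmas 1 and 6, the optimal late weight lies between $\nu+3ce-\alpha(G)-1$ and $\nu+3ce-\alpha(G)$. The two cases again differ by a factor of at least $1+\gamma/(6c\Delta)$, and the size bound from Theorem 3 still holds. ∎

## 6 Conclusions and Future Work

Group-buying allocation with time windows can be approximated within a constant in polynomial time, and under ETH the constant cannot be made arbitrarily close to 1. For quasi-polynomial traffic, every ratio below 1 is attainable in quasi-polynomial time. Both algorithms apply to weighted throughput on any number of related machines.

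Several questions remain open.

1. Our scheme is not polynomial even when $T$ is. Theorem 3 does not exclude a scheme whose running time is polynomial in $n$ and $T$.
2. Our lower bound needs a slot layout that changes over time. We do not know whether fixed slot qualities, that is, related machines with binary data, admit a PTAS.
3. The ratio $1/24$ is unlikely to be the best possible in polynomial time.
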